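\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{sublemma}{}[theorem]
\newproof{proof}{Proof}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Non-learnability of erasing pattern languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In inductive inference, recovering a pattern from the words that it generates is a classical task. If variables may be replaced with the empty word, as proposed by Shinohara in 1982, then the feasibility of this task depends on the alphabet $\Sigma$. Erasing pattern languages are known to be learnable in the limit from positive data if $\Sigma$ is unary or infinite, and not to be learnable if $\Sigma$ has two, three, or four letters. In this paper, we settle all remaining cases by showing that they are not learnable over any finite alphabet with at least two letters. The proof is based on a family of patterns, called ladders, in which a variable becomes redundant as soon as its value contains a letter outside a prescribed pair. We also locate the exact threshold. The class of patterns in which every variable is bordered by at most $|\Sigma|-d$ different letters is learnable precisely if $d\ge 3$. Moreover, we show that no finite team of learners succeeds on all erasing pattern languages, even if the learners are non-computable and may make finitely many errors, and that learnability is lost when the permitted number of occurrences of a variable reaches $\Theta(|\Sigma|)$.
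\end{abstract}

\end{frontmatter}

\section{Introduction}

As finite descriptions of what a collection of words has in common, patterns are among the most studied objects in algorithmic learning theory. A pattern is a word made of letters and variables, and its language consists of all words that are obtained by substituting a word for each variable. In Gold's model of learning from positive data~\cite{gold67}, a learner is shown the words of an unknown language one at a time, and must eventually settle on a correct description. Angluin~\cite{angluin80a,angluin80b} proved that pattern languages can be learned in this model if only non-empty words are substituted. Shortly afterwards, Shinohara~\cite{shinohara82} allowed the empty word as well. Whether the resulting {\it erasing} pattern languages can be learned turned out to be a much harder question.

Several partial answers are known. Patterns in which no variable is repeated are learnable~\cite{shinohara82}, and Mitchell~\cite{mitchell98} showed that the full class is learnable if the alphabet $\Sigma$ is unary or infinite. Reidenbach~\cite{reidenbach06} obtained the first negative result by proving that, if $|\Sigma|=2$, then even the patterns that consist only of variables are not learnable. However, he also showed that this subclass becomes learnable as soon as $|\Sigma|\ge 3$~\cite{reidenbach08}, and so the negative result is not inherited by larger alphabets. Using examples tailored to three and to four letters, he established non-learnability of the full class for these two sizes~\cite{reidenbach08}. Finite alphabets with five or more letters were left open, and recent work still records only the sizes two, three, and four~\cite{mousawi26}.

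The difficulty with a large alphabet is that a word can use two letters to tell the variables of a pattern apart, and a third letter to single out one of them. Finitely many such words may give the pattern away. This suggests the following question. Given two letters $a$ and $b$ of $\Sigma$, is there a pattern with a variable $z$ such that $z$ is indispensable for values in $\{a,b\}^*$, but can be dispensed with whenever its value contains any other letter? In such a pattern, the additional letters would reveal nothing about whatever we put in the place of $z$.

In this paper, we construct such a pattern for every finite alphabet. The idea comes from the work of Linz and Semple~\cite{linz22} on phylogenetic networks. They showed that an arc of a tree-child network can be deleted without losing an embedded tree precisely if it is an end rung of a tight caterpillar ladder. Each reticulation of such a ladder can be embedded in two ways, switching one reticulation forces the next one to switch, and the resulting cascade stops at the first place with room to spare. Our {\it pattern ladders} reproduce this mechanism, with substitutions in the place of embeddings and with one rung for each letter in $\Sigma-\{a,b\}$. They allow us to carry Reidenbach's binary example over to $\Sigma$, and thereby to prove that erasing pattern languages are not learnable over any finite alphabet with at least two letters. The construction leaves exactly two letters that border no variable. We show that this is best possible: if, for every variable, there are three letters that do not border it, then learning is possible.

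We proceed as follows. Section~\ref{sec:prelim} contains definitions and two lemmas on words that are generated in two ways. In Section~\ref{sec:ladders}, we define pattern ladders and state the main theorem, whose proof occupies Section~\ref{sec:proof}. Section~\ref{sec:teams} extends the negative result to finite teams of non-computable learners that are allowed to make errors. Finally, Section~\ref{sec:frequency} determines, up to a constant factor, how often a variable may occur before learnability is lost.

\section{Preliminaries}\label{sec:prelim}

Here we collect the definitions and basic tools that we need. Unless stated otherwise, $\Sigma$ is a finite set of {\it letters} with $|\Sigma|\ge 2$, and $X$ is a countably infinite set of {\it variables} that is disjoint from $\Sigma$. The empty word is denoted by $\eps$, the length of a word $w$ by $|w|$, and the number of occurrences of a symbol $x$ in $w$ by $|w|_x$.\\

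\noindent {\bf Patterns.} A {\it pattern} is a non-empty word over $\Sigma\cup X$. It is {\it terminal-free} if it contains no letter. A {\it substitution} is a morphism $h:(\Sigma\cup X)^*\to\Sigma^*$ that fixes each letter. The {\it erasing pattern language} of a pattern $\alpha$ is
$$L_\Sigma(\alpha)=\{h(\alpha): h\text{ is a substitution}\}.$$
We write $L(\alpha)$ for $L_\Sigma(\alpha)$, and keep the subscript when a different alphabet is meant. A {\it variable morphism} is a morphism from $(\Sigma\cup X)^*$ to itself that fixes each letter and maps each variable to a word in $X^*$.\\

\noindent {\bf Skeletons and free letters.} Each pattern $\alpha$ can be written uniquely as
$$\alpha=\alpha_0\,t_1\,\alpha_1\,t_2\cdots t_r\,\alpha_r,$$
where $r\ge 0$, each $t_i$ is a letter, and each $\alpha_i$ is in $X^*$. We call $t_1t_2\cdots t_r$ the {\it skeleton} of $\alpha$, and $\alpha_0,\alpha_1,\ldots,\alpha_r$ the {\it gaps} of $\alpha$. A letter $c$ {\it borders} a variable $x$ if there is an $i$ such that $t_i=c$ and $x$ occurs in $\alpha_{i-1}$ or $\alpha_i$. Otherwise, $c$ is {\it free} for $x$. A substitution $h$ is {\it free} for $\alpha$ if, for each variable $x$ of $\alpha$, all letters of $h(x)$ are free for $x$.

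Let $\cP_d$ be the set of patterns in which every variable has at least $d$ free letters, and let $\cL_d=\{L(\alpha):\alpha\in\cP_d\}$. Thus $\cL_0$ is the class of all erasing pattern languages over $\Sigma$, and $\cL_0\supseteq\cL_1\supseteq\cL_2\supseteq\cdots$. For example, let $\Sigma=\{a,b,c,e\}$, and let $\alpha=x_1\,a\,x_2x_1\,b\,c\,x_3$. The free letters for $x_1$ and $x_2$ are $c$ and $e$, while those for $x_3$ are $a$, $b$, and $e$. Hence $\alpha$ is in $\cP_2$ but not in $\cP_3$. The following facts are immediate, and we use them without reference.

\begin{observation}
Let $\alpha$ and $\beta$ be patterns.
\begin{enumerate}[{\rm (i)}]
\item The skeleton of $\alpha$ is in $L(\alpha)$, and it is a subsequence of each word in $L(\alpha)$.
\item If a variable morphism maps $\beta$ to $\alpha$, then $L(\alpha)\subseteq L(\beta)$.
\end{enumerate}
\end{observation}

\noindent {\bf Learning.} A {\it text} for a non-empty language $L$ is an infinite sequence whose set of entries is $L$. A class $\cL$ of erasing pattern languages is {\it learnable} if there is a computable map $M$ from finite sequences of words to patterns such that, for each $L\in\cL$ and each text for $L$, the values of $M$ on the initial segments of the text are eventually equal to a single pattern whose language is $L$. A {\it tell-tale} for $L$ in $\cL$ is a finite set $T\subseteq L$ for which no $L'\in\cL$ satisfies $T\subseteq L'\subsetneq L$. Since it is decidable whether a given word is in the language of a given pattern, Angluin's characterization of learnability~\cite{angluin80b} takes the following form.

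\begin{theorem}\label{t:angluin}
Let $\cP$ be a decidable set of patterns, and let $\cL=\{L(\alpha):\alpha\in\cP\}$.
\begin{enumerate}[{\rm (i)}]
\item If $\cL$ is learnable, then each language in $\cL$ has a tell-tale in $\cL$.
\item If a tell-tale for $L(\alpha)$ in $\cL$ can be computed from each $\alpha\in\cP$, then $\cL$ is learnable.
\end{enumerate}
\end{theorem}

The rest of this section compares two ways of generating the same word. The first lemma says that a free substitution leaves no choice for the position of the skeleton.

\begin{lemma}\label{l:align}
Let $\alpha$ and $\beta$ be patterns with the same skeleton $t_1t_2\cdots t_r$, and with gaps $\alpha_0,\ldots,\alpha_r$ and $\beta_0,\ldots,\beta_r$, respectively. Let $g$ and $h$ be substitutions with $g(\beta)=h(\alpha)$. If $h$ is free for $\alpha$, then $g(\beta_i)=h(\alpha_i)$ for each $i\in\{0,1,\ldots,r\}$.
\end{lemma}

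\begin{proof}
Let $p_i$ (resp.\ $q_i$) be the position in $h(\alpha)=g(\beta)$ of the $i$-th letter of the skeleton of $\alpha$ (resp.\ $\beta$), and set $p_0=q_0=0$. Suppose that $q_{i-1}\ge p_{i-1}$. Then $q_i>p_{i-1}$, and position $q_i$ holds $t_i$. The positions strictly between $p_{i-1}$ and $p_i$ hold the word $h(\alpha_{i-1})$, which does not contain $t_i$ as $h$ is free. Hence $q_i\ge p_i$ and, by induction, this holds for all $i$. Since $h(\alpha_i)$ does not contain $t_i$ either, the same argument from right to left gives $q_i\le p_i$ for all $i$. Thus $p_i=q_i$ for all $i$, and the lemma follows.\qed
\end{proof}

\noindent {\bf Tags.} A {\it tag} is a word $ef^ne$, where $e$ and $f$ are distinct letters and $n\ge 3$. A {\it tagging} of a pattern $\alpha$ is a substitution $h$ that is obtained as follows. Each variable $x$ of $\alpha$ is given a non-empty list of tags, called the {\it tags of $x$}, so that no two tags, in the same or in different lists, have the same length. Then $h(x)$ is the concatenation of the tags of $x$. For at most one variable, we additionally allow a single letter that occurs in no tag to be inserted between two consecutive tags. This letter is called the {\it marker}.

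Let $h$ be a tagging of $\alpha$, and let $\alpha_i$ be a gap of $\alpha$. The maximal runs of equal letters in $h(\alpha_i)$ that have length at least three are exactly the middle parts of the tags. Since tags have distinct lengths, it follows that a tag of $x$ occurs in $h(\alpha_i)$ once for each occurrence of $x$ in $\alpha_i$, at the intended place, and nowhere else. In particular, occurrences of tags in $h(\alpha_i)$ do not overlap.

Now suppose that $h$ is free for $\alpha$, and that $g(\beta)=h(\alpha)$ for a substitution $g$ and a pattern $\beta$ with the same skeleton as $\alpha$. By Lemma~\ref{l:align}, each $h(\alpha_i)$ is a concatenation of {\it blocks} $g(y)$, one for each occurrence of a variable $y$ in $\beta_i$. A tag is {\it cut} if one of its occurrences in some $h(\alpha_i)$ is not contained in a single block. The next lemma and its corollary adapt an argument of Jiang et al.~\cite{jiang95} for terminal-free patterns; see~\cite{ohlebusch97} for patterns that omit two letters.

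\begin{lemma}\label{l:decode}
Let $\alpha$ and $\beta$ be patterns with the same skeleton, let $h$ be a tagging of $\alpha$ that is free for $\alpha$, and let $g$ be a substitution with $g(\beta)=h(\alpha)$.
\begin{enumerate}[{\rm (i)}]
\item At most $|\beta|$ tags are cut.
\item Suppose that, for each variable $x$ of $\alpha$, a tag $\tau_x$ of $x$ that is not cut has been chosen. For each variable $y$ of $\beta$, let $\theta(y)$ be the word obtained by reading $g(y)$ from left to right and writing down $x$ at each occurrence of a chosen tag $\tau_x$. Then the variable morphism $\theta$ maps $\beta$ to $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $|\beta|$ boundaries between consecutive blocks, and each of them lies inside at most one occurrence of a tag. This gives (i). For (ii), reading the chosen tags in $h(\alpha_i)$ from left to right spells $\alpha_i$. As each of these occurrences lies in a single block, the same reading spells $\theta(\beta_i)$. Hence $\theta(\beta_i)=\alpha_i$ for all $i$.\qed
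\end{proof}

\begin{corollary}\label{c:morphism}
Let $\alpha\in\cP_2$, and let $\beta$ be a pattern with the same skeleton as $\alpha$. If $L(\alpha)-L(\beta)$ is finite, then some variable morphism maps $\beta$ to $\alpha$.
\end{corollary}

\begin{proof}
If $\alpha$ has no variable, then erase all variables of $\beta$. Otherwise, give each variable of $\alpha$ a list of $|\beta|+1$ tags over two of its free letters. If the tags are sufficiently long, then the resulting tagging $h$ satisfies $h(\alpha)\in L(\beta)$. By Lemma~\ref{l:decode}(i), each variable has a tag that is not cut, and so Lemma~\ref{l:decode}(ii) applies.\qed
\end{proof}

\section{Pattern Ladders and Statement of the Main Result}\label{sec:ladders}

Let $\Delta=\{a,b\}$ be a set of two letters of $\Sigma$, and let $\Sigma-\Delta=\{c_1,c_2,\ldots,c_m\}$, where $m=|\Sigma|-2$. First suppose that $m\ge 1$. We write $\#$ for the letter $c_1$ when it serves as a separator. Let $z$, $s_0$, and $s_i,u_i,y_i,y'_i$ with $i\in\{1,2,\ldots,m\}$ be distinct variables. The {\it $i$-th rung} is the pattern
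$$R_i=s_{i-1}\,zz\,u_i\,c_i\,y_i\ \#\ s_i\,zz\,u_i\,c_i\,y'_i,$$
and the {\it pattern ladder} for $\Delta$ is
$$\Lambda=s_0\ \#\ R_1\ \#\ R_2\ \#\cdots\#\ R_m\ \#\ s_m\,z.$$
If $m=0$, we set $\Lambda=z$. In both cases, neither $a$ nor $b$ occurs in $\Lambda$. For a terminal-free pattern $\gamma$, we denote by $\Lambda[\gamma]$ the pattern obtained from $\Lambda$ by replacing each occurrence of $z$ with $\gamma$. Here we always assume that $\gamma$ and $\Lambda$ have no variable in common. Note that $\Lambda[\gamma]\in\cP_2$.

To see how the ladder works, suppose that $z$ has a non-empty value $w$, and that we try to generate the same word with $z$ erased. Each $s_i$ is followed by $z$, except at the very start of $\Lambda$, and so it can either keep its value or take over a copy of $w$. The left end of $\Lambda$ calls for $s_0$ to keep its value, and the right end calls for $s_m$ to take over a copy. Because the two halves of $R_i$ share $u_i$, the variables $s_{i-1}$ and $s_i$ must make the same choice as long as the letters $c_i$ stay in place. If $w$ contains $c_i$, then these letters can move into copies of $w$, and the choice can change at the $i$-th rung.

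To illustrate, let $\Sigma=\{a,b,c\}$, so that $c_1=\#=c$. Mapping $z$ to $acb$ and erasing all other variables of $\Lambda$ gives
$$\#\ acb\,acb\,c\ \#\ acb\,acb\,c\ \#\ acb.$$
The same word is obtained by erasing $z$ and $s_0$, and mapping $s_1$, $u_1$, $y_1$, and $y'_1$ to $acb$, $a$, $bacbc$, and $bc$, respectively.

Our main result is the following theorem.

\begin{theorem}\label{t:main}
Let $\Sigma$ be a finite alphabet with $|\Sigma|\ge 2$, and let $d\in\{0,1,\ldots,|\Sigma|\}$. Then $\cL_d$ is learnable if and only if $d\ge 3$. In particular, the class $\cL_0$ of all erasing pattern languages over $\Sigma$ is not learnable.
\end{theorem}

The proof shows that the single language $L(\Lambda[z_1z_1z_2z_2z_3z_3])$ has no tell-tale. Combining Theorem~\ref{t:main} with Mitchell's theorem~\cite{mitchell98} that erasing pattern languages over unary and over infinite alphabets are learnable, we obtain a complete classification.

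\begin{corollary}
The class of erasing pattern languages over a non-empty countable alphabet is learnable if and only if the alphabet is unary or infinite.
\end{corollary}

We pause to compare Theorem~\ref{t:main} with earlier results. Reidenbach's examples for three and four letters~\cite{reidenbach08} already exploit that a letter of a pattern can be matched inside the value of a variable. For every finite alphabet, Freydenberger and Reidenbach~\cite{freydenberger10} found inclusions between languages of patterns with the same skeleton that are not induced by a morphism. What the ladder adds is that $L_\Sigma(\Lambda[\gamma])$ is determined by the binary language $L_\Delta(\gamma)$, in a way that preserves both unions and strict inclusions (Lemma~\ref{l:transfer}). In the other direction, every letter is free for every variable of a terminal-free pattern. Hence Theorem~\ref{t:main} contains Reidenbach's theorem that these patterns are learnable if $|\Sigma|\ge 3$~\cite{reidenbach08}. Our proof of this direction follows his use of a marker, with Lemma~\ref{l:align} as the additional ingredient. Observe that a pattern in $\cP_3$ may contain all letters of $\Sigma$, since different variables may have different free letters.

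\section{Proof of Theorem~\ref{t:main}}\label{sec:proof}

The two directions of Theorem~\ref{t:main} are proved separately. Lemmas~\ref{l:slack}--\ref{l:transfer} describe the languages generated by a pattern ladder, and Lemma~\ref{l:binary} supplies the patterns that we insert into it. Together they give Corollary~\ref{c:chain}, from which non-learnability follows. Lemmas~\ref{l:reduced} and~\ref{l:telltale} then provide the tell-tales that are needed for the converse.

For each $w\in\Sigma^*$, let
$$K(w)=\{h(\Lambda): h\text{ is a substitution with }h(z)=w\},$$
and let $\widehat w$ be the word in $K(w)$ that is obtained by erasing all variables other than $z$. The next two lemmas are the counterparts of~\cite[Lemmas 4.1 and 4.2]{linz22}. The first shifts one end of the ladder, and the second propagates a constraint along all of its rungs.

\begin{lemma}\label{l:slack}
If $w\in\Sigma^*-\Delta^*$, then $K(w)\subseteq K(\eps)$.
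\end{lemma}

\begin{proof}
Write $w=p\,c_i\,q$, where $i\in\{1,2,\ldots,m\}$, and let $h$ be a substitution with $h(z)=w$. Let $g$ be the substitution that agrees with $h$ except that $g(z)=\eps$ and
\begin{align*}
g(s_j)&=h(s_j)\,w\quad\text{for }j\ge i, & g(u_i)&=p,\\
g(u_j)&=ww\,h(u_j)\quad\text{for }j<i, & g(y_i)&=q\,w\,h(u_i)\,c_i\,h(y_i),\\
g(u_j)&=w\,h(u_j)\quad\text{for }j>i, & g(y'_i)&=q\,h(u_i)\,c_i\,h(y'_i).
\end{align*}
We check that $g(\Lambda)=h(\Lambda)$. As $1\le i\le m$, we have $g(s_0)=h(s_0)$ and $g(s_mz)=h(s_m)w=h(s_mz)$. Next let $j\ne i$, and let $s\in\{s_{j-1},s_j\}$. If $j<i$, then $g(s)=h(s)$ while, if $j>i$, then $g(s)=h(s)w$. In both cases,
$$g(s\,zz\,u_j)=h(s)\,ww\,h(u_j),$$
and so $g(R_j)=h(R_j)$. Lastly, for the two halves of $R_i$, we have
\begin{align*}
g(s_{i-1}\,zz\,u_i\,c_i\,y_i)&=h(s_{i-1})\,(p\,c_i\,q)\,w\,h(u_i)\,c_i\,h(y_i),\\
g(s_i\,zz\,u_i\,c_i\,y'_i)&=h(s_i)\,w\,(p\,c_i\,q)\,h(u_i)\,c_i\,h(y'_i).
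\end{align*}
Since $p\,c_i\,q=w$, it follows that $g(R_i)=h(R_i)$. Hence $h(\Lambda)=g(\Lambda)\in K(\eps)$.\qed
\end{proof}

\begin{lemma}\label{l:tight}
Let $w\in\Delta^*$, and let $w'\in\Sigma^*$. If $\widehat w\in K(w')$, then $w'=w$.
\end{lemma}

\begin{proof}
This is clear if $m=0$, so assume that $m\ge 1$. Let $g$ be a substitution with $g(z)=w'$ and $g(\Lambda)=\widehat w$. As neither $a$ nor $b$ occurs in $\Lambda$, the substitution that defines $\widehat w$ is free for $\Lambda$. By Lemma~\ref{l:align}, it agrees with $g$ on each gap of $\Lambda$. Thus $g(s_0)=\eps$, $g(s_m)w'=w$, and, for each $i\in\{1,2,\ldots,m\}$,
$$g(s_{i-1})\,w'w'\,g(u_i)=ww=g(s_i)\,w'w'\,g(u_i).$$
The last equation gives $g(s_{i-1})=g(s_i)$. Therefore $g(s_m)=g(s_0)=\eps$, and so $w'=w$.\qed
\end{proof}

\begin{lemma}\label{l:transfer}
Let $\gamma$ and $\gamma'$ be terminal-free patterns. Then
\begin{enumerate}[{\rm (i)}]
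\item $L(\Lambda[\gamma])=\bigcup_{w\in L_\Delta(\gamma)}K(w)$, and
\item if $L_\Delta(\gamma)-L_\Delta(\gamma')$ is infinite, then so is $L(\Lambda[\gamma])-L(\Lambda[\gamma'])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\gamma$ and $\Lambda$ have no variable in common, $L(\Lambda[\gamma])$ is the union of the sets $K(w)$ with $w\in L_\Sigma(\gamma)$. As $\gamma$ is terminal-free, $L_\Sigma(\gamma)\cap\Delta^*=L_\Delta(\gamma)$, and this language contains $\eps$. By Lemma~\ref{l:slack}, the sets $K(w)$ with $w\notin\Delta^*$ can therefore be omitted from the union. This gives (i).

For (ii), let $w\in L_\Delta(\gamma)-L_\Delta(\gamma')$. By (i) and Lemma~\ref{l:tight}, the word $\widehat w$ is in $L(\Lambda[\gamma])$ but not in $L(\Lambda[\gamma'])$. Lemma~\ref{l:tight} also shows that distinct choices of $w$ give distinct words $\widehat w$.\qed
\end{proof}

Now let $\gamma_\infty=z_1z_1z_2z_2z_3z_3$, where $z_1$, $z_2$, and $z_3$ are distinct variables. This pattern, and the idea of specializing it so that any finitely many of its binary words are retained, are due to Reidenbach~\cite{reidenbach06}. We include a proof of the version that we need.

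\begin{lemma}\label{l:binary}
There are terminal-free patterns $\gamma_1,\gamma_2,\ldots$ such that
\begin{enumerate}[{\rm (i)}]
\item $L_\Delta(\gamma_1)\subseteq L_\Delta(\gamma_2)\subseteq\cdots$, and the union of these languages is $L_\Delta(\gamma_\infty)$;
\item for each positive integer $n$, no variable morphism maps $\gamma_n$ to $\gamma_\infty$; and
\item for each positive integer $n$, every variable of $\gamma_n$ occurs two or four times.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a triple $(w_1,w_2,w_3)$ of words over $\Delta$ {\it good} if $w_1=\eps$, or if both $a$ and $b$ occur in $w_2w_3$. If a triple is not good, then $w_2$ and $w_3$ are powers of the same letter, and so $w_1^2w_2^2w_3^2=\eps^2\,w_1^2\,(w_2w_3)^2$. Hence we have the following.

\begin{sublemma}\label{s:good}
Each word in $L_\Delta(\gamma_\infty)$ equals $w_1^2w_2^2w_3^2$ for a good triple $(w_1,w_2,w_3)$.
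\end{sublemma}

Let $(w_1,w_2,w_3)$ be a good triple. We choose disjoint pairs of positions of $w_1w_2w_3$ as follows. For each of the letters $a$ and $b$, pair up its occurrences in $w_1$ and, if one is left over, pair it with an occurrence of the same letter in $w_2w_3$. Introduce a new variable for each pair and for each unpaired position, and replace the letter at each position with the corresponding variable. This turns $(w_1,w_2,w_3)$ into a triple $(U_1,U_2,U_3)$ of words over $X$, and there is a substitution that maps $U_j$ to $w_j$ for all $j\in\{1,2,3\}$. We use disjoint sets of variables for distinct good triples.

List the good triples in order of non-decreasing total length. Let $V_{n,j}$ be the concatenation, in this order, of the words $U_j$ over all good triples of total length at most $n$, and set
$$\gamma_n=V_{n,1}^2\,V_{n,2}^2\,V_{n,3}^2.$$
The construction has the following property, which implies (iii).

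\begin{sublemma}\label{s:twice}
Each variable of $\gamma_n$ occurs once or twice in $V_{n,1}V_{n,2}V_{n,3}$, and each variable of $V_{n,1}$ occurs twice in this word.
\end{sublemma}

Each of $\gamma_{n+1}$ and $\gamma_\infty$ is mapped to $\gamma_n$ by a variable morphism. Hence $L_\Delta(\gamma_n)$ is contained in $L_\Delta(\gamma_{n+1})$ and in $L_\Delta(\gamma_\infty)$. If $(w_1,w_2,w_3)$ is a good triple of total length at most $n$, then erasing the variables of all other triples shows that $w_1^2w_2^2w_3^2\in L_\Delta(\gamma_n)$. Thus (i) follows from (\ref{s:good}).

For (ii), assume that a variable morphism $\theta$ maps $\gamma_n$ to $\gamma_\infty$. The only non-empty squares that are factors of $\gamma_\infty$ are $z_1^2$, $z_2^2$, and $z_3^2$, and so $\theta(V_{n,j})=z_j$ for each $j$. In particular, $\theta(x)=z_1$ for some variable $x$ of $V_{n,1}$. But then, by (\ref{s:twice}), $z_1$ occurs at least twice in $\theta(V_{n,1}V_{n,2}V_{n,3})=z_1z_2z_3$, a contradiction.\qed
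\end{proof}

\begin{corollary}\label{c:chain}
Let $\cL$ be a class of languages that contains $L(\Lambda[\gamma_n])$ for each $n\in\{1,2,\ldots\}\cup\{\infty\}$. Then $L(\Lambda[\gamma_\infty])$ has no tell-tale in $\cL$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{l:transfer}(i) and~\ref{l:binary}(i), the language $L(\Lambda[\gamma_\infty])$ is the union of the chain $L(\Lambda[\gamma_1])\subseteq L(\Lambda[\gamma_2])\subseteq\cdots$. Hence each of its finite subsets is contained in $L(\Lambda[\gamma_n])$ for some positive integer $n$. By Lemma~\ref{l:binary}(ii) and Corollary~\ref{c:morphism}, applied over the alphabet $\Delta$, the set $L_\Delta(\gamma_\infty)-L_\Delta(\gamma_n)$ is infinite. It now follows from Lemma~\ref{l:transfer}(ii) that $L(\Lambda[\gamma_n])\subsetneq L(\Lambda[\gamma_\infty])$.\qed
\end{proof}

We turn to patterns in which every variable has three free letters. A pattern $\alpha$ is {\it reduced} if each variable morphism that maps $\alpha$ to itself fixes every variable of $\alpha$.

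\begin{lemma}\label{l:reduced}
Given $\alpha\in\cP_3$, one can compute a reduced pattern in $\cP_3$ whose language is $L(\alpha)$.
\end{lemma}

\begin{proof}
If $\theta(\alpha)=\alpha$, then $\theta$ maps each variable of $\alpha$ to a factor of $\alpha$, and so all possibilities can be listed. Suppose that one such $\theta$ does not fix every variable of $\alpha$. By comparing lengths, $\theta(x)=\eps$ for some variable $x$ of $\alpha$. Let $\alpha'$ be obtained from $\alpha$ by deleting all occurrences of $x$. Then $\theta(\alpha')=\alpha$, and $\alpha'$ is the image of $\alpha$ under a variable morphism. Hence $L(\alpha')=L(\alpha)$. The deletion does not change the free letters of any other variable, and so $\alpha'\in\cP_3$. As $\alpha'$ is shorter than $\alpha$, repeating this step leads to a reduced pattern.\qed
\end{proof}

Let $\alpha\in\cP_3$ be reduced. For each variable $x$ of $\alpha$, we define a tagging $h_x$ of $\alpha$. Choose a letter $c_x$ that is free for $x$. Give each variable $y$ of $\alpha$, including $x$, a list of $2|\alpha|+2$ tags over two letters that are free for $y$ and distinct from $c_x$. Such letters exist because $\alpha\in\cP_3$. Lastly, insert $c_x$ as a marker after the first $|\alpha|+1$ tags of $x$. Note that $h_x$ is free for $\alpha$. Let $T_\alpha$ consist of the skeleton of $\alpha$ and the words $h_x(\alpha)$, where $x$ ranges over the variables of $\alpha$.

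\begin{lemma}\label{l:telltale}
Let $\alpha\in\cP_3$ be reduced. Then $T_\alpha$ is a tell-tale for $L(\alpha)$ in $\cL_2$.
\end{lemma}

\begin{proof}
Let $\beta\in\cP_2$, and suppose that $T_\alpha\subseteq L(\beta)\subseteq L(\alpha)$. We show that $L(\alpha)\subseteq L(\beta)$. The skeleton of each of $\alpha$ and $\beta$ is in the language of the other, and so the two skeletons are equal. By Corollary~\ref{c:morphism}, with the roles of $\alpha$ and $\beta$ interchanged, there is a variable morphism $\phi$ with $\phi(\alpha)=\beta$.

Let $x$ be a variable of $\alpha$. Since $h_x(\alpha)\in L(\beta)$, there is a substitution $g$ with $g(\beta)=h_x(\alpha)$. Let $f=g\circ\phi$, so that $f(\alpha)=h_x(\alpha)$. By Lemma~\ref{l:align}, $f(\alpha_i)=h_x(\alpha_i)$ for each gap $\alpha_i$ of $\alpha$.

\begin{sublemma}\label{s:marker}
The letter $c_x$ occurs exactly once in $f(x)$, and it does not occur in $f(y)$ for any other variable $y$ of $\alpha$.
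\end{sublemma}

\begin{proof}
We apply Lemma~\ref{l:decode} to the equation $f(\alpha)=h_x(\alpha)$. At most $|\alpha|$ tags are cut. Hence $x$ has a tag $\lambda$ before the marker and a tag $\mu$ after the marker, neither of which is cut, and every other variable also has a tag that is not cut. Choosing $\tau_x=\lambda$ in Lemma~\ref{l:decode}(ii) gives a variable morphism that maps $\alpha$ to itself. As $\alpha$ is reduced, this morphism fixes each variable of $\alpha$. Thus $\lambda$ occurs exactly once in $f(x)$, and it does not occur in $f(y)$ for $y\ne x$. Choosing $\tau_x=\mu$ shows that the same holds for $\mu$.

Let $\alpha_i$ be a gap that contains $x$. Each occurrence of $\lambda$ or $\mu$ in $h_x(\alpha_i)$ lies in a block that belongs to an occurrence of $x$, and each such block contains both tags. Therefore the first occurrence of $\lambda$ and the first occurrence of $\mu$ both lie in the first of these blocks. By the definition of $h_x$, there is a marker between these two occurrences, and so $c_x$ occurs in $f(x)$. Counting the occurrences of $c_x$ in the images of all gaps gives
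$$\sum_y|\alpha|_y\cdot|f(y)|_{c_x}=|\alpha|_x,$$
where $y$ ranges over the variables of $\alpha$. Since $|f(x)|_{c_x}\ge 1$, this implies (\ref{s:marker}).\qed
\end{proof}

As $f(x)=g(\phi(x))$, there is a variable $x'$ in $\phi(x)$ such that $g(x')$ contains $c_x$. By (\ref{s:marker}), $x'$ occurs exactly once in $\phi(x)$, and it does not occur in $\phi(y)$ for any other variable $y$ of $\alpha$. Choose such a variable $x'$ for each variable $x$ of $\alpha$, and note that the chosen variables are distinct. Let $\psi$ be the variable morphism that maps each $x'$ to $x$ and erases all other variables. Then $\psi(\phi(x))=x$ for each variable $x$ of $\alpha$. Hence $\psi(\beta)=\psi(\phi(\alpha))=\alpha$, and so $L(\alpha)\subseteq L(\beta)$.\qed
\end{proof}

It remains to put the pieces together.\\

\noindent {\it Proof of Theorem~\ref{t:main}.}
First suppose that $d\le 2$. The patterns $\Lambda[\gamma_n]$ and $\Lambda[\gamma_\infty]$ are all in $\cP_2$, which is a subset of $\cP_d$. By Corollary~\ref{c:chain} and Theorem~\ref{t:angluin}(i), $\cL_d$ is not learnable. Now suppose that $d\ge 3$. By Lemmas~\ref{l:reduced} and~\ref{l:telltale}, we can compute from each pattern in $\cP_d$ a tell-tale for its language in $\cL_2$, and hence in $\cL_d$. By Theorem~\ref{t:angluin}(ii), $\cL_d$ is learnable.\qed

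\section{Teams of Learners That May Make Errors}\label{sec:teams}

In this section, we show that the negative part of Theorem~\ref{t:main} survives when the demands on a learner are relaxed in several ways at once. We drop computability and, as in~\cite{case82}, we allow a learner to keep changing its hypothesis and to be wrong about finitely many words. Furthermore, as in~\cite{smith82}, we allow a finite team of learners, of which only one has to succeed on each language.

Two languages are {\it almost equal} if their symmetric difference is finite. Let $M$ be an arbitrary map from finite sequences of words to languages. We say that $M$ {\it weakly identifies} a non-empty language $L$ if, for each text for $L$, all but finitely many initial segments $\sigma$ of the text have the property that $M(\sigma)$ is almost equal to $L$. An {\it $L$-sequence} is a finite sequence of words in $L$. An $L$-sequence $\sigma$ {\it locks $M$ on $L$} if $M(\sigma')$ is almost equal to $L$ for each $L$-sequence $\sigma'$ that extends $\sigma$, including $\sigma$ itself. We start with the standard locking argument of Blum and Blum~\cite{blum75}.

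\begin{lemma}\label{l:lock}
If $M$ weakly identifies $L$, then each $L$-sequence has an extension that locks $M$ on $L$.
\end{lemma}

\begin{proof}
Assume that an $L$-sequence $\sigma$ has no such extension, and fix a text for $L$. Starting with $\sigma$, repeat the following two steps. First append the next word of the fixed text, and then extend the result to an $L$-sequence on which the value of $M$ is not almost equal to $L$. This produces a text for $L$ on which $M$ fails infinitely often, a contradiction.\qed
\end{proof}

\begin{theorem}\label{t:team}
Let $\Sigma$ be a finite alphabet with $|\Sigma|\ge 2$, and let $M_1,M_2,\ldots,M_k$ be arbitrary maps from finite sequences of words to languages. Then there is a language in $\cL_2$ that none of these maps weakly identifies.
\end{theorem}

\begin{proof}
By repeating a map if necessary, we may assume that $k$ is even. Let $v$ be a new variable. For each tuple $\mathbf n=(n_1,n_2,\ldots,n_k)$ with entries in $\{1,2,\ldots\}\cup\{\infty\}$, let
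$$G_{\mathbf n}=v\,\gamma^{(1)}_{n_1}\,v\,\gamma^{(2)}_{n_2}\,v\cdots v\,\gamma^{(k)}_{n_k}\,v,$$
where the superscripts indicate copies on pairwise disjoint sets of variables. Let $L_{\mathbf n}=L(\Lambda[G_{\mathbf n}])$, and note that $L_{\mathbf n}\in\cL_2$. The language $L_\Delta(G_{\mathbf n})$ consists of the words $w\,w_1\,w\,w_2\,w\cdots w\,w_k\,w$ with $w\in\Delta^*$ and $w_i\in L_\Delta(\gamma_{n_i})$ for all $i$. Hence Lemmas~\ref{l:transfer}(i) and~\ref{l:binary}(i) give the following.

\begin{sublemma}\label{s:union}
If $n_i=\infty$, then $L_{\mathbf n}$ is the union of the increasing chain of languages that is obtained by replacing $n_i$ with $1,2,3,\ldots$.
\end{sublemma}

\begin{sublemma}\label{s:far}
If $n_i=\infty$ and $n'_i$ is finite, then $L_{\mathbf n}-L_{\mathbf n'}$ is infinite.
\end{sublemma}

\begin{proof}
Assume not. By Lemma~\ref{l:transfer}(ii) and Corollary~\ref{c:morphism}, applied over $\Delta$, some variable morphism $\theta$ maps $G_{\mathbf n'}$ to $G_{\mathbf n}$. In both patterns, $v$ occurs $k+1$ times, which is odd. By Lemma~\ref{l:binary}(iii), every other variable occurs an even number of times. Therefore $\theta(v)$ contains $v$. Counting once more, it contains $v$ exactly once, and the image of no other variable of $G_{\mathbf n'}$ contains $v$. Since $\theta(v)$ is both a prefix and a suffix of $G_{\mathbf n}$, it begins and ends with $v$, and so $\theta(v)=v$. But then $\theta$ maps $\gamma^{(i)}_{n'_i}$ to $\gamma^{(i)}_\infty$, contradicting Lemma~\ref{l:binary}(ii).\qed
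\end{proof}

Now assume that each $L_{\mathbf n}$ is weakly identified by one of the $k$ maps. For $i=0,1,\ldots,k$ in turn, we choose a language
$$J_i=L_{(n_1,\ldots,n_i,\infty,\ldots,\infty)},$$
where $n_1,\ldots,n_i$ are finite, and a $J_i$-sequence $\sigma_i$ that locks some map $M_{j_i}$ on $J_i$. For $i=0$, this is possible by Lemma~\ref{l:lock}. For $i\ge 1$, use (\ref{s:union}) to choose $n_i$ so that $J_i$ contains all words in $\sigma_{i-1}$, and then use Lemma~\ref{l:lock} to choose $\sigma_i$ as an extension of $\sigma_{i-1}$.

As $J_0\supseteq J_1\supseteq\cdots\supseteq J_k$, the sequence $\sigma_k$ is a $J_i$-sequence that extends $\sigma_i$ for each $i$. Hence $M_{j_i}(\sigma_k)$ is almost equal to $J_i$. By (\ref{s:far}), no two of $J_0,J_1,\ldots,J_k$ are almost equal. Thus $j_0,j_1,\ldots,j_k$ are $k+1$ distinct elements of $\{1,2,\ldots,k\}$, a contradiction.\qed
\end{proof}

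In particular, the class of erasing pattern languages over a finite alphabet with at least two letters is not a union of finitely many learnable classes.

\section{Patterns with Few Occurrences of Each Variable}\label{sec:frequency}

In this last section, we consider the patterns that lie between those without repeated variables, which are learnable~\cite{shinohara82}, and arbitrary patterns. For a positive integer $k$, a pattern is {\it $k$-bounded} if each of its variables occurs at most $k$ times. There is no restriction on the number of variables or on the letters of such a pattern. The variable $z$ occurs in a pattern ladder a number of times that grows linearly with $|\Sigma|$. The next theorem shows that such growth is unavoidable. In particular, no examples with a fixed bound on the number of occurrences could have settled all alphabet sizes.

\begin{theorem}\label{t:frequency}
Let $\Sigma$ be a finite alphabet with $|\Sigma|\ge 2$, and let $\cL$ be the class of erasing pattern languages over $\Sigma$ that are generated by $k$-bounded patterns.
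\begin{enumerate}[{\rm (i)}]
\item If $k\le\frac12(|\Sigma|-3)$, then $\cL$ is learnable.
\item If $k\ge 16|\Sigma|-28$, then $\cL$ is not learnable.
\end{enumerate}
\end{theorem}

\begin{proof}
A variable of a $k$-bounded pattern occurs in at most $k$ gaps, and so it is bordered by at most $2k$ letters. Hence, if $|\Sigma|\ge 2k+3$, then $\cL\subseteq\cL_3$, and (i) follows from Theorem~\ref{t:main}.

For (ii), recall that $m=|\Sigma|-2$. In $\Lambda$, the variable $z$ occurs $4m+1$ times, and each other variable occurs at most twice. By Lemma~\ref{l:binary}(iii), each variable of $\Lambda[\gamma_n]$ therefore occurs at most $4(4m+1)=16|\Sigma|-28$ times, and the same bound holds for $\Lambda[\gamma_\infty]$. Thus (ii) follows from Corollary~\ref{c:chain} and Theorem~\ref{t:angluin}(i).\qed
\end{proof}

Theorem~\ref{t:frequency} determines the largest value of $k$ for which $k$-bounded patterns are learnable only up to a constant factor, and we leave its exact value open.

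\end{document}
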